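\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand*{\A}{\mathcal{A}}
\newcommand*{\E}{\mathcal{E}}
\newcommand*{\K}{\mathcal{K}}
\newcommand*{\N}{\mathcal{N}}
\newcommand*{\R}{\mathcal{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Optimal hypercontractivity]{Optimal hypercontractivity for free orthogonal quantum groups of non-Kac type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L67, 46L52, 47D07}

\begin{abstract}
We study the heat semigroup on an arbitrary free orthogonal quantum group $O_F^+$, including $SU_q(2)$. For $p \leq 2 \leq r$ we compute the exact time from which it is a contraction from $L^p$ to $L^r$, provided each of $p'$ and $r$ is an integer or sufficiently large. If $\|F\|^2 \leq 4/3$ no such restriction is needed. Moreover we prove a logarithmic Sobolev inequality, with the best constant if $\|F\|^2 \leq 4/3$, and with a constant within four per cent of the best one for all $F$. The main tool is a trilinear rapid decay inequality twisted by the modular group.
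\end{abstract}

\maketitle

\section{Introduction}

A Markov semigroup is called hypercontractive if, after a finite time, it maps $L^p$ contractively into $L^r$ for $1 < p < r < \infty$. The basic example is the Ornstein-Uhlenbeck semigroup, for which Nelson showed that the optimal time is $\frac{1}{2} \log \frac{r - 1}{p - 1}$, see \cite{Nelson}. The infinitesimal form of this statement is the logarithmic Sobolev inequality of Gross \cite{Gross}. Biane obtained the same time in free probability \cite{Biane}.

Franz, Hong, Lemeux, Ulrich and Zhang proved hypercontractivity for the heat semigroup on the free orthogonal quantum group $O_N^+$, using the property of rapid decay \cite{FHLUZ}. They concluded by asking for the optimal times, and for what happens on quantum groups like $SU_q(2)$ which are not of Kac type, so that the Haar state is not a trace. For free orthogonal quantum groups of Kac type the sharp result is due to Zhang \cite{Zhang}. For general $O_F^+$, Brannan, Vergnioux and Youn proved hypercontractivity at large times, working with the one-sided embedding of $L^\infty$ into $L^1$, see \cite{BVY}. To our knowledge no optimal time has been computed for any $O_F^+$ of non-Kac type. The closest nontracial result concerns the $q$-Araki-Woods algebras, where Wu obtained sharp constants \cite{Wu} after earlier work of Lee and Ricard \cite{LR}. Wu's proof rests on matrix models for these algebras, which we do not have in our situation.

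In this paper we treat the non-Kac case, using the symmetric embedding which is customary for logarithmic Sobolev inequalities. Let $F\overline{F} = \pm 1$, write $\delta$ for the trace of $F^*F$ and put $\beta = \log \|F\|^2$. For $1 < p \leq 2 \leq r < \infty$ we show that the optimal time is
$$
\frac{\delta}{2} \log \frac{\sinh(\beta/r') \sinh(\beta/p)}{\sinh(\beta/r) \sinh(\beta/p')}.
$$
This holds for every $F$ if each of $p'$ and $r$ is an integer or exceeds an explicit bound, and for all exponents if $\|F\|^2 \leq 4/3$. We also prove that every $O_F^+$ satisfies a logarithmic Sobolev inequality. For $\|F\|^2 \leq 4/3$, in particular for $SU_q(2)$ with $3/4 \leq |q| \leq 1$, its best constant is $\delta \beta \coth(\beta/2)$, which has the same form as the constant in \cite{Wu}. We expect both formulas to be valid without restriction, but we do not prove this. In the remaining cases we determine the optimal time up to an explicit error, and the logarithmic Sobolev constant up to four per cent.

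Our main tool is a form of the Haagerup inequality \cite{Haagerup}. For $O_N^+$ this inequality is due to Vergnioux \cite{Vergnioux}. Sobolev norms twisted by the modular matrices were introduced in \cite{BVZ}, and it is shown in \cite{BVY} that the resulting polynomial estimate fails if $O_F^+$ is neither of Kac type nor coamenable. We use twisted norms with exponential weights instead, one for each exponent $p$, and prove that they satisfy H\"older's inequality with constant one. Our arguments do not use the known results on hypercontractivity.

The paper has the following structure. Section \ref{secprelim} contains background on $O_F^+$ and its heat semigroup. In section \ref{secrd} we prove the twisted rapid decay inequality, and in section \ref{secinteger} we apply it to integer exponents. Other exponents are reached in section \ref{secgradient} by estimating a gradient form. The optimal times are computed in section \ref{sectimes}, and section \ref{seclsi} deals with the logarithmic Sobolev inequality.

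Concerning notation, $p'$ is the exponent conjugate to $p$, and inner products are linear in the second variable. For $\beta = 0$ all expressions involving $\beta$ are to be read as limits.

\section{Preliminaries} \label{secprelim}

In this section we introduce the quantum groups, norms and semigroups that we work with.

Let $N \geq 2$ and $F \in GL_N(\mathbb{C})$ with $F \overline{F} = \pm 1$. The Hopf $*$-algebra $\A$ of $O_F^+$ is generated by the entries of a unitary $N \times N$-matrix $u$ satisfying $u = F \overline{u} F^{-1}$. We write $h$ for the Haar state and $M$ for the von Neumann algebra generated by $\A$ in its GNS-representation. For $N = 2$ one obtains the quantum groups $SU_q(2)$, with $\|F\|^2 = |q|^{-1}$.

After a unitary change of basis in $H = \mathbb{C}^N$, see section 5 of \cite{BDRV}, the tensor square of $u$ fixes a vector
$$
\omega = \sum_i \omega_i \, e_i \otimes e_{\bar{\imath}},
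$$
where $i \mapsto \bar{\imath}$ is an involution and the numbers $Q_i = |\omega_i|^2$ satisfy $Q_{\bar{\imath}} = Q_i^{-1}$. These are the eigenvalues of $F^*F$, and we have $u_{ij}^* = \omega_i^{-1} \omega_j u_{\bar{\imath} \bar{\jmath}}$. Let $Q$ be the diagonal matrix with entries $Q_i$, and define $\delta$, $\beta$ and $q, z \in (0,1]$ by
$$
\delta = \sum_i Q_i = q + q^{-1}, \qquad e^\beta = \|Q\| = \|F\|^2, \qquad z = q^2.
$$
Since $\delta \geq e^\beta + e^{-\beta}$ we have
\begin{equation} \label{eqzbeta}
z \leq e^{-2\beta}.
\end{equation}
According to \cite{Banica}, the irreducible corepresentations $u^k$ are labelled by $k \in \mathbb{N}_0$ and obey the fusion rules of $SU(2)$. Here $u^k$ acts on the subspace $H_k \subset H^{\otimes k}$ of vectors annihilated by $\omega^*$ in each pair of adjacent legs. Its modular matrix is the restriction of $Q^{\otimes k}$, and its quantum dimension is $d_k = U_k(\delta)$, where $\sum_k U_k(s) w^k = (1 - sw + w^2)^{-1}$. Let $\A_k$ be the span of the coefficients of $u^k$, let $\pi_k: \A \rightarrow \A_k$ be the canonical projection, and let $L = \sum_k k \pi_k$ be the length operator.

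We use the Haagerup spaces $L^p(M)$ and the functional $\Tr$ on $L^1(M)$, see \cite{HJX} for an overview. If $D \in L^1(M)$ is the density of $h$ then $D^s u_{ij} = (Q_i Q_j)^s u_{ij} D^s$. For $x, y \in M$ we put
$$
x^{(p)} = D^{1/2p} x D^{1/2p}, \qquad \|x\|_p = \|x^{(p)}\|_{L^p(M)}, \qquad \langle x, y \rangle = \Tr(D^{1/2} x^* D^{1/2} y).
$$
The norms $\| \; \|_p$ form a complex interpolation scale \cite{Kosaki}, and $\| \; \|_p$ is dual to $\| \; \|_{p'}$ with respect to $\langle \; , \; \rangle$. The spaces $\A_k$ are mutually orthogonal and stable under the adjoint. We shall also need the Araki-Lieb-Thirring inequality
\begin{equation} \label{eqalt}
\Tr((bab)^s) \leq \Tr(b^s a^s b^s), \qquad a, b \geq 0, \; s \geq 1,
\end{equation}
which holds for elements of Haagerup spaces with $bab \in L^s(M)$, and likewise for measurable operators and a semifinite trace \cite{KosakiALT}.

For $s \in [-\delta, \delta]$ the map $\Phi_s = \sum_k U_k(s) U_k(\delta)^{-1} \pi_k$ extends to a normal unital completely positive map of $M$, see \cite{DFY}, \cite{PV}, \cite{GJ}. The same is then true for the maps $T_t = \lim_n \Phi_{\delta - t/n}^n$, which form the heat semigroup. Explicitly,
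$$
T_t = \sum_k e^{-t \psi_k/\delta} \pi_k, \qquad \psi_k = \frac{\delta U_k'(\delta)}{U_k(\delta)}.
$$
We have $\psi_1 = 1$ and $\psi_2 = 2 + \eta$, where
$$
\eta = \frac{2}{\delta^2 - 1} = \frac{2z}{1 + z + z^2} \leq \frac{2}{3}.
$$

\begin{lemma} \label{lemeigen}
We have $\psi_k \geq k + (k - 1)\eta$ for all $k \geq 1$, and $\log(1 + z) \leq 1.04 \, \eta$.
\end{lemma}

\proof If $q = e^{-\theta} < 1$ then $\psi_k = \coth(\theta)\bigl((k + 1) \coth((k + 1)\theta) - \coth(\theta)\bigr)$, and for $q = 1$ we have $\psi_k = k(k + 2)/3$. Hence $\psi_k$ is convex in $k$, which gives the first assertion. From $\eta \geq 2z/(1 + 2z)$ we get $\log(1 + z) \leq \log \frac{2 - \eta}{2 - 2\eta}$. The right hand side is convex in $\eta \in [0, 2/3]$ with boundary values $0$ and $\log 2$, and $\frac{3}{2} \log 2 < 1.04$. \qed

The Poisson semigroup $P_t = e^{-tL}$ will play an auxiliary role.

\begin{lemma}
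The maps $P_t$ extend to normal unital completely positive maps of $M$.
\end{lemma}

\proof Put $\rho = e^{-t}$. Consider the Jacobi matrix with diagonal $(\rho\delta, 0, 0, \dots)$ and off-diagonal $(\sqrt{1 - \rho^2}, 1, 1, \dots)$, and let $m$ be its spectral measure at the first basis vector. The continued fraction expansion shows that the Cauchy transform of $m$ at $w + w^{-1}$, for small $w$, is
$$
\int \frac{w \, dm(s)}{1 - sw + w^2} = \frac{1}{w + w^{-1} - \rho\delta - (1 - \rho^2) w} = \frac{w}{1 - \rho\delta w + \rho^2 w^2}.
$$
This function is holomorphic for $|w| < q$, so $m$ is supported in $[-\delta, \delta]$. Comparing coefficients gives $\int U_k \, dm = \rho^k U_k(\delta)$, that is, $P_t = \int \Phi_s \, dm(s)$. \qed

The following reduction is standard, compare \cite{Audenaert}.

\begin{lemma} \label{lempositive}
Let $\Phi$ be one of the maps $P_t$, $T_t$ and let $2 \leq r < \infty$. If $\|\Phi(x)\|_r \leq \|x\|_2$ for all positive $x \in \A$, then this holds for all $x \in M$.
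\end{lemma}

\proof The elements $x^{(2)}$ with $x \in \A$ positive are dense in $L^2(M)_+$. By weak compactness of the unit ball of $L^r(M)$, the map $\Phi$ induces a bounded $2$-positive map $L^2(M) \rightarrow L^r(M)$ which is contractive on positive elements. Applying it to the positive matrix $\left(\begin{smallmatrix} |\xi^*| & \xi \\ \xi^* & |\xi| \end{smallmatrix}\right)$ we get $\|\Phi(\xi)\|^2 \leq \|\Phi(|\xi^*|)\| \|\Phi(|\xi|)\| \leq \|\xi\|^2$ for all $\xi \in L^2(M)$. \qed

\section{A twisted rapid decay inequality} \label{secrd}

In this section we define a family of Sobolev norms on $\A$ and prove H\"older's inequality for them.

\begin{definition}
For $1 < p < \infty$ and $x \in \A$ we set
$$
B_p = \frac{\sinh(\beta/p')}{\sinh(\beta/p)}, \qquad \|x\|_{2,p}^2 = \sum_k B_p^k \, \|\pi_k(x)\|_2^2.
$$
\end{definition}

Since $B_p B_{p'} = 1$, the norms $\| \; \|_{2,p}$ and $\| \; \|_{2,p'}$ are dual to each other. For $r \geq 2$ we have
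\begin{equation} \label{eqB}
r - 1 \leq B_r \leq (r - 1) \frac{\sinh \beta}{\beta},
\end{equation}
and $B_r$ is an increasing function of $\beta$ because $s \coth(s)$ is increasing for $s > 0$.

It is convenient to describe elements of $\A$ by functions on words. A letter is a pair $a = (i,j)$ of indices, and we put
$$
\bar{a} = (\bar{\imath}, \bar{\jmath}), \qquad \nu(a) = \tfrac{1}{2} \log(Q_i Q_j) \in [-\beta, \beta], \qquad v_a = (Q_i/Q_j)^{1/4} u_{ij}.
$$
For a word $w = a_1 \cdots a_k$ of length $|w| = k$ let $\bar{w} = \bar{a}_k \cdots \bar{a}_1$, $\nu(w) = \sum \nu(a_i)$ and $v_w = v_{a_1} \cdots v_{a_k}$. Then $\nu(\bar{w}) = -\nu(w)$ and $D^{s/2} v_w = e^{s \nu(w)} v_w D^{s/2}$. Every $x \in \A_k$ has a unique expansion
$$
x = d_k^{1/2} \sum_{|w| = k} \hat{x}(w) v_w, \qquad \hat{x} \in \overline{H}_k \otimes H_k,
$$
and we extend $x \mapsto \hat{x}$ linearly to $\A$. The Schur orthogonality relations say that $\|x\|_2^2 = \sum_w |\hat{x}(w)|^2$. Moreover $v_w^*$ is a unimodular multiple of $v_{\bar{w}}$, and the corresponding antiunitary operator preserves $\overline{H}_k \otimes H_k$. Thus $|\widehat{x^*}(w)| = |\hat{x}(\bar{w})|$.

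We write $(n) = 1 + z + \cdots + z^{n - 1}$, and we denote the associated factorials and binomial coefficients by $(n)!$ and $\binom{k}{j}_z$. The next lemma bounds triple products by binomial coefficients of the kind that appear for $q$-Gaussian variables, compare \cite{Bozejko}. Indices $i$ are read modulo $3$.

\begin{lemma} \label{lemtriple}
Let $1 < p_1, p_2, p_3 < \infty$ with $\sum 1/p_i = 1$. Then for $x_1, x_2, x_3 \in \A$ we have
$$
\Tr\bigl(x_1^{(p_1)} x_2^{(p_2)} x_3^{(p_3)}\bigr) = \sum_{w_1, w_2, w_3} K(w_1, w_2, w_3) \prod_{i = 1}^3 e^{\nu(w_i)/p_i} \, \hat{x}_i(\bar{w}_{i + 1} w_{i + 2}),
$$
where the sum runs over all triples of words and the coefficients satisfy
$$
|K(w_1, w_2, w_3)|^2 \leq \prod_{i = 1}^3 \binom{|w_{i + 1}| + |w_{i + 2}|}{|w_{i + 1}|}_z.
$$
\end{lemma}

\proof We may assume that $x_i \in \A_{k_i}$ and that $\nu$ takes a constant value $\nu_i$ on the support of $\hat{x}_i$. Applying $h$ to the tensor product of $u^{k_1}, u^{k_2}, u^{k_3}$ gives the orthogonal projection onto the fixed vectors. This projection vanishes unless $k_i = l_{i + 1} + l_{i + 2}$ for some $l_i \in \mathbb{N}_0$. In that case its range is spanned by the component $\Theta$ in $H_{k_1} \otimes H_{k_2} \otimes H_{k_3}$ of the vector which consists of $l_i$ nested copies of $\omega$ joining the factors $i + 1$ and $i + 2$, for $i = 1,2,3$. With $l = l_1 + l_2 + l_3$ and $[n] = q^{1 - n} (n)$, the evaluation of the theta net \cite{KL} reads
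$$
\|\Theta\|^2 = \frac{[l + 1]! \, [l_1]! \, [l_2]! \, [l_3]!}{[k_1]! \, [k_2]! \, [k_3]!}.
$$
Each copy of $\omega$ pairs a letter $a = (i,j)$ with a letter $\bar{a}$ to its right. It contributes $\omega_i \overline{\omega}_j$, which has modulus $e^{\nu(a)}$, and the normalising factors of $v_a$ and $v_{\bar{a}}$ cancel. Therefore
$$
h(x_1 x_2 x_3) = \sum_{|w_i| = l_i} K(w_1, w_2, w_3) \, e^{\nu(w_1) - \nu(w_2) + \nu(w_3)} \prod_i \hat{x}_i(\bar{w}_{i + 1} w_{i + 2})
$$
with $|K(w_1, w_2, w_3)| = (d_{k_1} d_{k_2} d_{k_3})^{1/2} \|\Theta\|^{-2}$. Moving the powers of $D$ to the left we find
$$
\Tr\bigl(x_1^{(p_1)} x_2^{(p_2)} x_3^{(p_3)}\bigr) = e^{-\nu_1/p_3' - (\nu_1 + \nu_2)/p_1'} \, h(x_1 x_2 x_3).
$$
Since $\nu_1 = \nu(w_3) - \nu(w_2)$ and $\nu_1 + \nu_2 = \nu(w_1) - \nu(w_2)$, this is the desired formula.

Using $d_k = [k + 1]$, and noting that all powers of $q$ cancel, we obtain
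$$
|K(w_1, w_2, w_3)|^2 = \frac{(k_1 + 1)! \, (k_2 + 1)! \, (k_3 + 1)!}{((l + 1)!)^2} \prod_i \binom{k_i}{l_{i + 1}}_z,
$$
where the factorials are those associated with $z$. The function $f(n) = \log (n + 1)!$ is convex with $f(0) = 0$. As $k_i \leq l$ and $\sum k_i = 2l$ we get $\sum f(k_i) \leq 2 f(l)$, so the fraction is at most $1$. \qed

\begin{lemma} \label{lemsplit}
Let $b_1, \dots, b_k, c_1, \dots, c_k$ be positive numbers with $z \, b_i/c_i \leq b_j/c_j$ for all $i, j$. Then
$$
\sum_{j = 0}^k \binom{k}{j}_z b_1 \cdots b_j \, c_{j + 1} \cdots c_k \leq \prod_{i = 1}^k (b_i + c_i).
$$
\end{lemma}

\proof For $I \subset \{1, \dots, k\}$ let $W(I) = \prod_{i \in I} b_i \prod_{i \notin I} c_i$, and let $\iota(I)$ be the number of pairs $i < i'$ with $i \notin I$ and $i' \in I$. We have $\binom{k}{j}_z = \sum_{|I| = j} z^{\iota(I)}$. A set $I$ of size $j$ arises from $\{1, \dots, j\}$ by exchanging at most $\iota(I)$ elements, and each exchange multiplies $W$ by at least $z$. Hence $z^{\iota(I)} W(\{1, \dots, j\}) \leq W(I)$, and it remains to sum over $I$. \qed

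\begin{theorem} \label{thmholder}
Let $1 < p_1, p_2, p_3 < \infty$ with $\sum 1/p_i = 1$. Then for all $x_1, x_2, x_3 \in \A$ we have
$$
\bigl|\Tr\bigl(x_1^{(p_1)} x_2^{(p_2)} x_3^{(p_3)}\bigr)\bigr| \leq \|x_1\|_{2,p_1} \|x_2\|_{2,p_2} \|x_3\|_{2,p_3}.
$$
\end{theorem}

\proof Put $s_i = \sinh(\beta/p_i)$. We define matrices $X_i$ with nonnegative entries, indexed by words, by
\begin{equation} \label{eqX}
X_i(w, w')^2 = \binom{|w| + |w'|}{|w|}_z \Bigl(\frac{s_{i + 2}}{s_i}\Bigr)^{|w|} \Bigl(\frac{s_{i + 1}}{s_i}\Bigr)^{|w'|} e^{\frac{\nu(w)}{p_{i + 1}} + \frac{\nu(w')}{p_{i + 2}}} \, |\hat{x}_i(\bar{w} w')|^2.
\end{equation}
In the product $X_1(w_2, w_3) X_2(w_3, w_1) X_3(w_1, w_2)$ the numbers $s_i$ cancel, so this product dominates the corresponding term in lemma \ref{lemtriple}. The sum of these products is the trace of $X_1 X_2 X_3$, which is at most the product of the Hilbert-Schmidt norms. By symmetry it suffices to show $\|X_1\|_{HS} \leq \|x_1\|_{2,p_1}$.

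For $w = a_1 \cdots a_k$, the coefficient of $|\hat{x}_1(w)|^2$ in $\|X_1\|_{HS}^2$ is the sum in lemma \ref{lemsplit} for
$$
b_i = \frac{s_3}{s_1} e^{-\nu(a_i)/p_2}, \qquad c_i = \frac{s_2}{s_1} e^{\nu(a_i)/p_3}.
$$
The quotients $b_i/c_i$ differ by a factor of at most $e^{2\beta}$, so the lemma applies due to (\ref{eqzbeta}). Finally, $b_i + c_i$ is a convex function of $\nu(a_i) \in [-\beta, \beta]$, and at both endpoints it equals $\sinh(\beta/p_2 + \beta/p_3)/s_1 = B_{p_1}$. Thus the coefficient is at most $B_{p_1}^k$. \qed

\section{Integer exponents} \label{secinteger}

In this section we compare the Sobolev norms with the $L^r$-norms.

\begin{prop} \label{propinteger}
For every integer $r \geq 2$ and all $x \in \A$ we have $\|x\|_r \leq \|x\|_{2,r}$.
\end{prop}

\proof If $1/p = 1/p_1 + 1/p_2 < 1$ then $x_1^{(p_1)} x_2^{(p_2)} = y^{(p)}$ for some $y \in \A$. Since $\Tr(y^{(p)} x_3^{(p')}) = \langle x_3^*, y \rangle$, theorem \ref{thmholder} and duality give $\|y\|_{2,p} \leq \|x_1\|_{2,p_1} \|x_2\|_{2,p_2}$. By iteration, $(x^{(r)})^{r - 1} = y^{(r')}$ for an element $y \in \A$ with $\|y\|_{2,r'} \leq \|x\|_{2,r}^{r - 1}$. For positive $x$ we conclude
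$$
\|x\|_r^r = \langle x, y \rangle \leq \|x\|_{2,r}^r.
$$
If $e^{2t} = B_r$ then $\|P_t(x)\|_{2,r} = \|x\|_2$. Hence $P_t$ satisfies the hypothesis of lemma \ref{lempositive}. As $P_t$ maps $\A$ onto $\A$, the claim follows. \qed

For real $r \geq 2$ we put $\gamma_r = 1$ if $r$ is an integer, and $\gamma_r = \exp(1/(8 \lfloor r \rfloor^2))$ otherwise.

\begin{prop} \label{propstein}
Let $m \geq 2$ be an integer and $1/r = (1 - \theta)/m + \theta/(m + 1)$ with $0 \leq \theta < 1$. Then for all $x \in \A$ we have
$$
\|x\|_r^2 \leq \sum_k (B_m^{1 - \theta} B_{m + 1}^\theta)^k \, \|\pi_k(x)\|_2^2 \leq \sum_k (\gamma_r B_r)^k \, \|\pi_k(x)\|_2^2.
$$
\end{prop}

\proof The first inequality follows from proposition \ref{propinteger} by complex interpolation. The second derivative of $s \mapsto \log B_{1/s}$ is at most $\beta^2/\sinh^2(\beta s) \leq s^{-2}$. On the interval $[1/(m + 1), 1/m]$ the chord therefore exceeds this function by at most $\frac{1}{8} (m(m + 1))^{-2} (m + 1)^2 = 1/(8m^2)$. \qed

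\section{Estimates for the gradient form} \label{secgradient}

The factor $\gamma_r$ in proposition \ref{propstein} prevents a sharp result, because there is no room to spare in degree one. In this section we prove a different estimate which is exact in degree one.

Throughout the section we fix $r > 2$ and put
\begin{equation} \label{eqparameters}
n = \max(2, r/2), \quad \mu = \frac{r}{n'}, \quad \kappa = \frac{r - 2}{\mu}, \quad c = e^{\beta/n'}, \quad \alpha = \gamma_n (B_{2n} - c^{-1}).
\end{equation}
Then $\mu \geq 1$, and we have $\kappa = 2 - 4/r$ for $r \leq 4$ and $\kappa = 1$ for $r \geq 4$. Let
$$
\Lambda_k = \frac{1}{k} \sum_{i = 1}^k i \, \alpha^{k - i} c^i.
$$
We define commuting positive operators $S_+$ and $S_-$ on $\bigoplus_{k \geq 1} \A_k$. On $\A_1$ they are given by $S_\pm v_a = e^{\pm \nu(a)/n'} v_a$, and on $\A_k$ for $k \geq 2$ both are equal to the scalar $(1 + z)^{k - 1} \Lambda_k$.

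We let $L$ and $P_t$ act on elements $x^{(p)}$ through their action on $x \in \A$. The gradient form of the Poisson semigroup and its approximations are
\begin{align*}
\Gamma(b) &= \tfrac{1}{2} \bigl(L(b) b^* + b L(b^*) - L(bb^*)\bigr), \\
\Gamma_\epsilon(b) &= \tfrac{1}{2\epsilon} \bigl(bb^* - P_\epsilon(b) b^* - b P_\epsilon(b^*) + P_\epsilon(bb^*)\bigr).
\end{align*}
The Kadison-Schwarz inequality shows $\Gamma_\epsilon(b) \geq 0$.

\begin{lemma} \label{lemgamma}
For $y \in \A$ with $h(y) = 0$ we have
$$
\|\Gamma(y^{(2n)})\|_{L^n(M)} \leq \langle y, L S_+ y \rangle, \qquad \|\Gamma((y^*)^{(2n)})\|_{L^n(M)} \leq \langle y, L S_- y \rangle.
$$
\end{lemma}

\proof The second inequality is the first one for $y^*$. By proposition \ref{propstein} and duality, it is enough to bound $|\Tr(\Gamma(y^{(2n)}) (\gamma_n^{L/2} x_3)^{(n')})|$ for $\|x_3\|_{2,n'} \leq 1$. This trace is given by the sum in lemma \ref{lemtriple} for $x_1 = y$, $x_2 = y^*$ and $(p_1, p_2, p_3) = (2n, 2n, n')$, with each term multiplied by
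$$
|w_3| \, \gamma_n^{(|w_1| + |w_2|)/2}.
$$
Indeed, in the notation of that proof we have $\frac{1}{2}(k_1 + k_2 - k_3) = l_3$. The matrix $X_2$ in (\ref{eqX}) is now the transpose of $X_1$. Sharing the additional factor between these two matrices, and using $\|X_3\|_{HS} \leq 1$, we obtain the upper bound $\sum_{w, w'} \gamma_n^{|w|} |w'| X_1(w, w')^2$. In this expression the coefficient of $|\hat{y}(a_1 \cdots a_k)|^2$ is
$$
\sum_{j = 0}^{k - 1} (k - j) \binom{k}{j}_z \prod_{i \leq j} \gamma_n \frac{\sinh(\beta/n')}{\sinh(\beta/2n)} e^{-\nu(a_i)/2n} \prod_{i > j} e^{\nu(a_i)/n'}.
$$
For $k = 1$ this is $e^{\nu(a_1)/n'}$. In general, the factors in the first product are at most $\alpha$ and those in the second are at most $c$. The recursion $\binom{k}{j}_z = \binom{k - 1}{j - 1}_z + z^j \binom{k - 1}{j}_z$ gives $\binom{k}{j}_z \leq (1 + z)^{k - 1}$. So the coefficient is at most $k (1 + z)^{k - 1} \Lambda_k$. \qed

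In order to have a chain rule we pass to algebras with a finite trace. Let $\R$ be the crossed product of $M$ by the modular group of $h$, with its canonical trace $\tau$. The elements of $L^p(M)$ are $\tau$-measurable operators. The maps $P_t$ commute with the modular group and are symmetric with respect to $h$. Hence they extend to normal unital completely positive maps of $\R$ which are $\tau$-symmetric and bimodular over the bounded functions of $D$, see section 4 of \cite{HJX}.

For a bounded Borel set $I \subset \mathbb{R}$ of measure $|I|$ let $e_I = 1_I(\log D)$. The dual action translates $\log D$, so that $\tau(e_I b e_I) = |I| \Tr(b)$ for $b \in L^1(M)$. Together with (\ref{eqalt}) this implies
\begin{equation} \label{eqcut}
\tau((e_I b e_I)^s) \leq |I| \Tr(b^s), \qquad b \in L^s(M)_+, \; s \geq 1.
\end{equation}
For $R > 0$ we abbreviate $e = e_{[-R,R]}$. We equip $\N = e \R e$ with the finite trace $\tau_R = \tau/2R$ and write $\| \; \|_{L^s(\N)}$ for the associated norms.

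\begin{lemma} \label{lemcut}
For positive $x \in \A$ we have $\lim_{R \rightarrow \infty} \|e x^{(r)} e\|_{L^r(\N)} = \|x\|_r$.
\end{lemma}

\proof Let $b = x^{(r)}$ and assume $\|x\|_r = 1$. The upper bound is (\ref{eqcut}). Since $x$ is a finite combination of the elements $v_w$, there is $R_0$ such that $e_I b e_J = 0$ whenever $I$ and $J$ have distance at least $R_0$. Let $f$ be the spectral projection of $\log D$ for the $R_0$-neighbourhood of $\{-R, R\}$. Then $e b (1 - e) = e f b f (1 - e)$, and hence
$$
2R = \tau(e b^r e) = \tau(ebe \cdot e b^{r - 1} e) + \tau(e \cdot fbf \cdot (1 - e) \cdot f b^{r - 1} f).
$$
By H\"older's inequality and (\ref{eqcut}) the right hand side is at most $2R \|ebe\|_{L^r(\N)} + 4 R_0$. \qed

\begin{prop} \label{propgradient}
For positive $x \in \A$ we have
$$
\|x\|_r^2 \leq h(x)^2 + \sum_{k \geq 1} m_k \|\pi_k(x)\|_2^2,
$$
where $m_1 = B_r$ and $m_k = (r - 1) \bigl((1 + z)^{k - 1} \Lambda_k\bigr)^\kappa$ for $k \geq 2$.
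\end{prop}

\proof We may assume that $x$ is invertible in $M$, so that $\xi = e x^{(r)} e$ is invertible in $\N$. Write $\|\xi\|$ for its norm in $L^r(\N)$ and $L(\xi) = e L(x)^{(r)} e$. We claim that
\begin{equation} \label{eqflow}
\tau_R(\xi^{r - 1} L(\xi)) \leq \|\xi\|^{r - 2} \sum_{k \geq 1} k \, m_k \|\pi_k(x)\|_2^2.
\end{equation}
Applied to $P_t(x)$ this gives $-\frac{d}{dt} \|P_t(\xi)\|^2 \leq 2 \sum_k k m_k e^{-2kt} \|\pi_k(x)\|_2^2$. Since $P_t(\xi)$ converges to $h(x) e D^{1/r}$, which has norm $h(x)$, the proposition then follows by integration and lemma \ref{lemcut}.

To prove (\ref{eqflow}) we use the usual approximate derivations of a symmetric Markov semigroup, compare \cite{CS}. For $\epsilon > 0$ consider the Hilbert $\N$-bimodule obtained from $\N \otimes \N$ with the inner product $\langle a \otimes b, a' \otimes b' \rangle = \tau_R(b^* P_\epsilon(a^* a') b')$, and put $\partial b = (2\epsilon)^{-1/2} (b \otimes 1 - 1 \otimes b)$. For $b, g \in \N$ we have
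\begin{gather*}
\langle \partial g, \partial b \rangle = \epsilon^{-1} \tau_R(g^* (b - P_\epsilon(b))), \\
\langle \partial b, g \, \partial b \rangle = \tau_R(g \Gamma_\epsilon(b)), \qquad \langle \partial b, (\partial b) g \rangle = \tau_R(g \Gamma_\epsilon(b^*)).
\end{gather*}
Let $A_+$ and $A_-$ be the commuting operators of left and right multiplication by $\xi$, and put $Z_s = (s A_+ + (1 - s) A_-)^\mu$. Since $\partial(\xi^{r - 1}) = (2\epsilon)^{-1/2} (A_+^{r - 1} - A_-^{r - 1})(1 \otimes 1)$ we get
\begin{equation} \label{eqchain}
\tau_R(\xi^{r - 1} L(\xi)) = \lim_{\epsilon \rightarrow 0} \, (r - 1) \int_0^1 \langle \partial \xi, Z_s^\kappa \, \partial \xi \rangle \, ds.
\end{equation}
Choose $l$ such that $\K = \A_1 \oplus \cdots \oplus \A_l$ contains $x - h(x)$. For $\zeta \in \mathbb{C}$ define an operator on the finite dimensional Hilbert space $\K$ by
$$
V_\zeta(y) = \partial(e D^{\zeta/2} y D^{\zeta/2} e).
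$$
Then $\partial \xi = V_{1/r}(x - h(x))$. By bimodularity we have $\Gamma_\epsilon(b) = \Gamma_\epsilon(be) + \Gamma_\epsilon(b(1 - e))$ for $b \in \R$. For the bounded element $b = e y^{(p)}$ this gives
$$
\Gamma_\epsilon(e y^{(p)} e) \leq e \, \Gamma_\epsilon(y^{(p)}) \, e.
$$
Changing the imaginary part of $\zeta$ only conjugates the relevant gradient forms by a unitary of $\N$. Taking $p = 2$, and noting $\Tr \Gamma_\epsilon(y^{(2)}) \leq \langle y, Ly \rangle$, we obtain
\begin{equation} \label{eqlineone}
V_\zeta^* V_\zeta \leq L \qquad \text{if } \operatorname{Re} \zeta = 1/2.
\end{equation}
Next take $p = 2n$. The element $\xi^\mu$ has norm $\|\xi\|^\mu$ in $L^{n'}(\N)$, and $\Gamma_\epsilon(y^{(2n)})$ converges to $\Gamma(y^{(2n)})$ uniformly on the unit ball of $\K$. Thus H\"older's inequality, (\ref{eqcut}) and lemma \ref{lemgamma} give
$$
V_\zeta^* A_\pm^\mu V_\zeta \leq C_\epsilon L S_\pm \qquad \text{if } \operatorname{Re} \zeta = 1/2n,
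$$
with constants $C_\epsilon$ tending to $\|\xi\|^\mu$ as $\epsilon \rightarrow 0$.

As $\mu \geq 1$, the power mean $(s X^{1/\mu} + (1 - s) Y^{1/\mu})^\mu$ of commuting operators is an operator mean in the sense of Kubo and Ando. Such a mean $\sigma$ is monotone and satisfies $V^*(X \sigma Y) V \leq (V^* X V) \sigma (V^* Y V)$, see \cite{KA}. With $Y_s = (s S_+^{1/\mu} + (1 - s) S_-^{1/\mu})^\mu$ it follows that
\begin{equation} \label{eqlinetwo}
V_\zeta^* Z_s V_\zeta \leq C_\epsilon L Y_s \qquad \text{if } \operatorname{Re} \zeta = 1/2n.
\end{equation}
We apply the three lines theorem to the function
$$
\theta \mapsto Z_s^{\theta/2} \, V_{(1 - \theta)/2 + \theta/2n} \, L^{-1/2} Y_s^{-\theta/2},
$$
which is bounded and holomorphic on the strip $0 \leq \operatorname{Re} \theta \leq 1$. At $\theta = \kappa$ the index of $V$ equals $1/r$, so (\ref{eqlineone}) and (\ref{eqlinetwo}) yield $V_{1/r}^* Z_s^\kappa V_{1/r} \leq C_\epsilon^\kappa L Y_s^\kappa$. Here $C_\epsilon^\kappa$ tends to $\|\xi\|^{r - 2}$.

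In view of (\ref{eqchain}) it remains to compute $(r - 1) \int_0^1 Y_s^\kappa \, ds$. On $\A_k$ for $k \geq 2$ this operator is $m_k$. On $v_a \in \A_1$ it has the eigenvalue
$$
(r - 1) \int_0^1 \bigl(s e^{\nu(a)/r} + (1 - s) e^{-\nu(a)/r}\bigr)^{r - 2} ds = \frac{\sinh(\nu(a)/r')}{\sinh(\nu(a)/r)} \leq B_r.
$$
This proves (\ref{eqflow}). \qed

\section{Optimal times} \label{sectimes}

In this section we compare the weights obtained so far with the eigenvalues of the heat semigroup, and we show that the resulting times cannot be improved.

\begin{lemma} \label{lemlambda}
In the notation of (\ref{eqparameters}), let $G$ be a number with
$$
\alpha \leq G, \qquad 2c \leq G, \qquad \tfrac{1}{2} \alpha c + c^2 \leq G.
$$
Then $\Lambda_k \leq G^{k - 1}$ for all $k \geq 2$.
\end{lemma}

\proof The last condition is the case $k = 2$. For $k \geq 3$ we have $\Lambda_k = \frac{k - 1}{k} \alpha \Lambda_{k - 1} + c^k$. Using induction, $2^{2 - k} \leq 2/k$ and $c \geq 1$, we get
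$$
\frac{\Lambda_k}{G^{k - 2}} \leq \frac{k - 1}{k} \alpha + 2^{2 - k} c^2 \leq \Bigl(1 - \frac{2}{k}\Bigr) \alpha + \frac{2}{k} \Bigl(\frac{\alpha}{2} + c^2\Bigr) \leq G,
$$
as required. \qed

\begin{definition}
An exponent $r \in [2, \infty)$ is called admissible for $F$ if at least one of the following conditions holds.
\begin{itemize}
\item[a)] $r$ is an integer.
\item[b)] $r \geq 1 + (4 \|F\|^2)^{(\delta^2 - 1)/2}$.
\item[c)] $\|F\|^2 \leq 4/3$.
\end{itemize}
\end{definition}

\begin{prop} \label{propupper}
If $r$ is admissible and $t \geq \frac{\delta}{2} \log B_r$, then $\|T_t(x)\|_r \leq \|x\|_2$ for all $x \in M$.
\end{prop}

\proof We write $B = B_r$. By lemma \ref{lempositive} it suffices to show
$$
\|x\|_r^2 \leq \sum_k B^{\psi_k} \|\pi_k(x)\|_2^2
$$
for positive $x \in \A$. In case a) this follows from proposition \ref{propinteger} and $\psi_k \geq k$. In the other cases we may assume $r > 2$ and use proposition \ref{propgradient}. Due to (\ref{eqB}) and lemma \ref{lemeigen}, we have $m_k \leq B^{\psi_k}$ for all $k$ once we find a number $G$ as in lemma \ref{lemlambda} with
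\begin{equation} \label{eqgoal}
((1 + z) G)^\kappa \leq B^{1 + \eta}.
\end{equation}

In case b) we have $r \geq 9$, so $\kappa = 1$, and $B \geq B^\eta \geq 4 e^\beta$. Since $\alpha \leq 1.04 \, B$ and $c \leq e^\beta$, the number $G = 2 e^\beta B$ has all the required properties.

Now let $e^\beta \leq 4/3$, and assume first $r \leq 4$. Then $n = 2$, $c = e^{\beta/2}$ and $\alpha = 1 + c$. Hence $\frac{1}{2} \alpha c + c^2 \leq 2 + 1/\sqrt{3}$, and we can take $G = 2.58$. Lemma \ref{lemeigen} and $\eta \leq 2/3$ give
$$
\log((1 + z) G) \leq 1.04 \, \eta + 0.95 \leq 1 + \eta.
$$
Together with $\kappa = 2 - 4/r \leq \log(r - 1) \leq \log B$ this shows (\ref{eqgoal}).

Finally let $e^\beta \leq 4/3$ and $r \geq 4$. We take $G = B$. Then (\ref{eqgoal}) holds because $\kappa = 1$ and $1 + z \leq 3^\eta \leq B^\eta$, and clearly $2c \leq G$. With $m = \lfloor r/2 \rfloor \geq 2$ we have $B \leq 1.02 \, (2m + 1)$ by (\ref{eqB}), and $\gamma_n - 1 \leq 1.02/(8m^2)$. Therefore
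$$
\alpha \leq B - c^{-1} + (\gamma_n - 1) B \leq B - 0.75 + 0.17 \leq B - \tfrac{1}{2}.
$$
So the last condition in lemma \ref{lemlambda} follows from $B(2 - c) \geq 2c^2 - c/2$, where $c = e^{\beta(1 - 2/r)}$. If $r \geq 6$ then $B \geq 5$ and $c \leq 4/3$, and we have $10/3 \geq 26/9$. If $4 \leq r \leq 6$ then $B \geq 3$ and $c \leq (4/3)^{2/3} < 1.212$, so the left hand side exceeds $2.36$ and the right hand side is less than $2.34$. \qed

For the lower bounds we use the following test elements. If $x \in M$ is positive with $\|x\|_2 = 1$, we write $\Ent(x)$ for the relative entropy of the state with density $(x^{(2)})^2$ with respect to $h$, see \cite{OP}.

\begin{lemma} \label{lemtest}
There is a self-adjoint $y \in \A_1$ with $\|y\|_2 = 1$ such that, for $1 < p < \infty$ and small real $s$, there are positive elements $x_{p,s} \in M$ with
$$
\|x_{p,s}\|_p = 1, \qquad x_{p,s} = 1 + sy + O(s^2), \qquad h(x_{p,s}) = 1 - \tfrac{1}{2} B_p s^2 + O(s^3).
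$$
Moreover $\Ent(x_{2,s}) = \beta \coth(\beta/2) s^2 + O(s^3)$.
\end{lemma}

\proof If $\beta = 0$ we take $y = \sum_i u_{ii}$ and $x_{p,s} = (1 + sy)/\|1 + sy\|_p$, and all assertions follow from Taylor's formula in the commutative algebra generated by $y$.

Let $\beta > 0$. Choose $i$ with $Q_i = e^\beta$ and put $v = \delta^{1/2} u_{ii}$. Then $h(vv^*) = e^\beta$, $h(v^* v) = e^{-\beta}$ and $h(v^2) = 0$. Let $y = (v + v^*)/\sqrt{2}$ and consider the unitary $U = \exp(\epsilon(v - v^*))$. The element $U D^{1/p} U^*$ has norm one in $L^p(M)$. It equals $x^{(p)}$ for
$$
x = e^{\epsilon b} e^{\epsilon b^*}, \qquad b = e^{-\beta/p} v - e^{\beta/p} v^*.
$$
We have $b + b^* = -2\sqrt{2} \sinh(\beta/p) y$ and
$$
h(\tfrac{1}{2} b^2 + \tfrac{1}{2} b^{*2} + bb^*) = -2 \cosh(\beta) + 2 \cosh(\beta - 2\beta/p) = -4 \sinh(\beta/p) \sinh(\beta/p').
$$
Thus $x_{p,s} = x$ with $s = -2\sqrt{2} \sinh(\beta/p) \epsilon$ has the stated expansions. If $\sigma_t$ denotes the modular group, the Connes cocycle of the state with density $UDU^*$ is $U \sigma_t(U^*)$, and $\sigma_t(v) = e^{2i\beta t} v$. Hence for $p = 2$ we get
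$$
\Ent(x) = -i \frac{d}{dt}\Big|_{t = 0} h(\sigma_t(U^*) U) = 4 \beta \sinh(\beta) \epsilon^2 + O(\epsilon^3),
$$
which is the last assertion. \qed

We can now state our main result.

\begin{theorem} \label{thmmain}
Let $1 < p \leq 2 \leq r < \infty$, and assume that $p'$ and $r$ are admissible for $F$. Then the heat semigroup of $O_F^+$ satisfies $\|T_t(x)\|_r \leq \|x\|_p$ for all $x \in M$ if and only if
$$
t \geq t_{p,r} = \frac{\delta}{2} \log \frac{\sinh(\beta/r') \sinh(\beta/p)}{\sinh(\beta/r) \sinh(\beta/p')}.
$$
Without the admissibility assumption, the optimal time lies between $t_{p,r}$ and $t_{p,r} + \frac{\delta}{16} (\lfloor p' \rfloor^{-2} + \lfloor r \rfloor^{-2})$.
\end{theorem}

\proof We have $t_{p,r} = \frac{\delta}{2} \log B_{p'} + \frac{\delta}{2} \log B_r$. Since $T_t$ is self-adjoint, it is a contraction from $L^p$ to $L^2$ iff it is a contraction from $L^2$ to $L^{p'}$. Sufficiency therefore follows from proposition \ref{propupper} and the semigroup property. The general upper bound is obtained in the same way from proposition \ref{propstein} and $\psi_k \geq k$.

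Conversely, assume that $T_t$ is a contraction from $L^p$ to $L^r$. Then lemma \ref{lemtest} gives
$$
1 \geq \langle x_{r',s'}, T_t(x_{p,s}) \rangle = 1 - \tfrac{1}{2} B_p s^2 - \tfrac{1}{2} B_{r'} s'^2 + e^{-t/\delta} ss' + O(|s|^3 + |s'|^3).
$$
This forces $e^{-2t/\delta} \leq B_p B_{r'}$, that is, $t \geq t_{p,r}$. \qed

For $p < r$ and $\beta > 0$ the time $t_{p,r}$ is strictly larger than $\frac{\delta}{2} \log \frac{r - 1}{p - 1}$. So the analogue of Nelson's time is valid precisely if $O_F^+$ is of Kac type.

\section{The logarithmic Sobolev inequality} \label{seclsi}

In this section we differentiate our estimates at $p = 2$. The Dirichlet form of the heat semigroup is $\E(x) = \delta^{-1} \sum_k \psi_k \|\pi_k(x)\|_2^2$. Let $C_F \in [0, \infty]$ be the smallest constant such that
$$
\Ent(x) \leq C_F \, \E(x)
$$
for all positive $x \in \A$ with $\|x\|_2 = 1$.

\begin{lemma} \label{lemgross}
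Assume that $T_{t(p)}$ is a contraction from $L^p$ to $L^2$ for all $p < 2$ close to $2$, where $t(p) = \frac{C}{4} (2 - p) + o(2 - p)$. Then $C_F \leq C$.
\end{lemma}

\proof Let $x \in \A$ be positive with $\|x\|_2 = 1$, and put $\xi = x^{(2)}$ and $\epsilon = 1 - p/2$. Then $x^{(p)} = D^{\epsilon/2p} \xi D^{\epsilon/2p}$, and (\ref{eqalt}) gives
$$
\Tr(\xi^{2 - 2\epsilon} D^\epsilon) \geq \|x\|_p^p \geq \|T_{t(p)}(x)\|_2^p = 1 - C \E(x) \epsilon + o(\epsilon).
$$
The claim follows from the formula $\Ent(x) = \lim_{\epsilon \downarrow 0} \epsilon^{-1} (1 - \Tr(\xi^{2 - 2\epsilon} D^\epsilon))$ for the relative entropy, see \cite{OP}. \qed

\begin{theorem}
For every $F$ we have
$$
\beta \coth(\beta/2) \leq \frac{C_F}{\delta} \leq 3 \log(2 \cosh(\beta/3)) \leq 1.04 \, \beta \coth(\beta/2).
$$
If $\|F\|^2 \leq 4/3$ then $C_F = \delta \beta \coth(\beta/2)$.
\end{theorem}

\proof Consider the elements $x_{2,s}$ from lemma \ref{lemtest}. They lie in $\A$ if $\beta = 0$. If $\beta > 0$, truncating the exponential series approximates them by positive elements of $\A$, both in norm and with respect to $\E$, because $\psi_k = O(k^2)$. Relative entropy is lower semicontinuous, so $\Ent(x_{2,s}) \leq C_F \E(x_{2,s})$. As $\E(x_{2,s}) = s^2/\delta + O(s^3)$, this proves the first inequality.

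By proposition \ref{propstein} for $m = 2$ and duality, lemma \ref{lemgross} applies with $t(p) = \frac{\delta}{2} (6/p - 3) \log B_3$. Since $B_3 = 2 \cosh(\beta/3)$ we obtain the second inequality. If $\|F\|^2 \leq 4/3$, theorem \ref{thmmain} allows us to take $t(p) = -\frac{\delta}{2} \log B_p$ instead. The derivative of $\log B_p$ at $p = 2$ is $\frac{\beta}{2} \coth(\beta/2)$, so $C_F \leq \delta \beta \coth(\beta/2)$ in this case.

For the third inequality put $f(\beta) = 3 \log(2 \cosh(\beta/3)) - \beta \coth(\beta/2)$. With $\beta = 3s$ we compute
$$
f'(\beta) = \tanh(s) - \frac{\sinh(3s) - 3s}{\cosh(3s) - 1} = \frac{3s \cosh(s) - \sinh(2s) - \sinh(s)}{\cosh(s) (\cosh(3s) - 1)}.
$$
The Taylor coefficients of the numerator are nonpositive because $3j \leq 2^j + 1$ for odd $j$. Hence $f(\beta) \leq f(0) = 3 \log 2 - 2 < 0.08$. Since $\beta \coth(\beta/2) \geq 2$, the proof is complete. \qed

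\end{document}
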